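\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{quoted}{Theorem}
\renewcommand{\thequoted}{\Alph{quoted}}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\con}{\leftrightarrow}
\newcommand{\ncon}{\nleftrightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{Existence of Geodesics\\ in Three-Dimensional First-Passage Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
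\maketitle

\begin{abstract}
We study the passage time $T(x,y)=\inf_\gamma\sum_{e\in\gamma}t_e$ on $\Z^3$, where the edge weights $t_e\ge0$ are independent and identically distributed. If the weights vanish with probability exactly $p_c$, then infinite paths can have finite passage time, and a minimizing sequence of paths might escape to infinity. We prove that nevertheless, for every weight distribution, the infimum is almost surely attained for all $x$ and $y$. This settles the three-dimensional case of a problem that goes back to Hammersley and Welsh and that was solved in the plane by Wierman and Reh in 1978. In the critical case we also give a polynomial tail bound on the size of a box containing a geodesic, uniformly in the positive weights. The main step is an estimate for arbitrary adaptive explorations of critical clusters. Our proof builds on a connection inequality of Feng and on arm estimates of Guo, Li and Zeng.
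\end{abstract}

\tableofcontents

\part{Results}\label{part results}

\section{Introduction}

\paragraph{First-Passage Percolation.}
Attach to the nearest-neighbor edges $e$ of $\Z^d$ independent weights $t_e\in[0,\infty)$ with a common distribution function $F$. The passage times of a finite path $\gamma$ and between two vertices $x,y$ are
\begin{equation}\label{T def}
 T(\gamma):=\sum_{e\in\gamma}t_e,\qquad T(x,y):=\inf_{\gamma\colon x\to y}T(\gamma),
\end{equation}
and a path that attains the infimum is called a \emph{geodesic}. The subject of this paper is whether geodesics exist.

Let $T(x,\infty)$ be the limit, as $N\to\infty$, of the passage time from $x$ to the boundary of the box of radius $N$. If $T(x,\infty)=\infty$, then only finitely many self-avoiding paths compete in \eqref{T def}, and there is nothing to prove. The difficulty is caused by long paths of small cost, and it is most severe when $F(0)$ equals the threshold $p_c$ of bond percolation.

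\paragraph{Example: Critical Weights.}
It is now known that there is no infinite cluster at $p_c$ \cite{KN,Leder,OpenAI}. Hence $T(x,\infty)=\infty$ if $F(0)=F(\delta)=p_c$ for some $\delta>0$. For general critical $F$ this fails, as was found in the plane by Zhang \cite{Zhang99}; see also \cite{DLW}.

To see an example, give the edges independent uniform labels $U_e\in[0,1]$, and let $1=p_1>p_2>\cdots$ converge to $p_c$. Let $x_k$ be a vertex closest to the origin in the infinite cluster $I_k$ of the edges with $U_e\le p_k$. These clusters are nested, and $|x_k|\to\infty$. Choose an increasing sequence $\ell_k$ such that, with probability at least $1-2^{-k}$, the vertices $x_k$ and $x_{k+1}$ are joined in $I_k$ by a path of at most $\ell_k$ edges. Now set $t_e:=0$ if $U_e\le p_c$, and $t_e:=2^{-k}/\ell_k$ if $p_{k+1}<U_e\le p_k$. Then $F(0)=p_c$, but $\sum_kT(x_k,x_{k+1})<\infty$ almost surely, so that $T(0,\infty)<\infty$. For such weights it is conceivable that every path from $x$ to $y$ can be improved by a longer detour.

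\paragraph{Existence of Geodesics; Earlier Work.}
Hammersley and Welsh \cite{HW} proved existence for weights bounded away from zero and infinity, and they conjectured it in general. In the plane the conjecture was proved by Smythe and Wierman \cite{SW} for $F(0)\ne p_c$, and by Wierman and Reh \cite{WR} for all $F$. In higher dimensions the case $F(0)<p_c$ is treated by Kesten \cite{Kesten}, and the case $F(0)>p_c$ by Zhang \cite{Zhang95}. For $F(0)=p_c$ the problem has remained open in every dimension $d\ge3$, apart from the laws with $T(x,\infty)=\infty$. It is Question~21 in the survey of Auffinger, Damron and Hanson \cite{ADH}; see also the discussion in \cite{Bates}.

Our main result, Theorem~\ref{main thm}, solves the problem for $d=3$: \emph{For every $F$, almost surely every two vertices of $\Z^3$ are joined by a geodesic.} In the critical case we prove more (Theorem~\ref{crit thm}). The positive weights may be arbitrary, and a geodesic between two points of the box of radius $n$ can be found in the box of radius $N$, except with probability $C(n/N)^\alpha$.

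The critical case rests on two recent results, which we state in Section~\ref{sec quoted}. The first consists of the arm estimates of Guo, Li and Zeng \cite{GLZ} for critical percolation on $\Z^3$. We point out that their proof invokes an annulus estimate from a companion paper, which is listed in \cite{GLZ} as being in preparation. The second is an inequality of Feng \cite{Feng} for percolation on finite graphs.

\paragraph{Explorations.}
Call the edges of weight zero open. In the plane one can surround $x$ and $y$ by an open circuit, which every long path has to cross and along which travel is free. In $\Z^3$ a circuit is no obstacle. We show instead that the metric balls around $x$ and $y$ run into a common open cluster.

A metric ball grows by absorbing one open cluster at a time, and each new cluster is a critical cluster in the complement of the old ones. The positive weights only determine where the next cluster is started. We therefore forget the weights and leave this choice to an adversary. The danger is that the adversary advances in tiny steps, using the old clusters to shield the new ones from the rest of the lattice.

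Our key estimate, Proposition~\ref{overshoot}, rules this out: whatever the strategy, the cluster with which it first enters a box has a uniformly positive chance of reaching deep into that box. To prove this we measure the progress of the exploration against an independent critical cluster. We show by induction on the scale that progress by small steps creates many opportunities for a large step.

\paragraph{The Structure of This Paper.}
Part~\ref{part results} states all results and derives the existence theorem from a statement about a single scale, Proposition~\ref{meeting}. Part~\ref{part proofs} contains the gluing estimates and deduces Proposition~\ref{meeting} from Proposition~\ref{overshoot}. The proof of Proposition~\ref{overshoot} occupies Part~\ref{part technical}; it does not depend on Section~\ref{sec meeting}.

\paragraph{Notation.}
From now on $d=3$. Distances and diameters refer to the maximum norm $|\cdot|$, and all radii are integers. We write
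\[
 B(z,r):=\{w\in\Z^3: |w-z|\le r\},\qquad S(z,r):=\{w\in\Z^3: |w-z|=r\},
\]
and $B(r):=B(0,r)$, $S(r):=S(0,r)$. For $D\subset\Z^3$ we put $D^c:=\Z^3\setminus D$, and $\partial D$ is the set of vertices of $D$ that have a neighbor in $D^c$.

Unless we say otherwise, edges are open independently with probability $p_c$. We write $A\con A'$ if an open path, possibly of length zero, joins $A$ to $A'$, and $\P_D(A\con A')$ for the probability that such a path exists inside $D$. Finally,
\[
 \pi(n):=\P(0\con S(n)),\qquad W(r,R):=\P(B(r)\con S(R)).
\]
The letters $c$ and $C$ denote positive absolute constants that may change from line to line. Numbered constants keep their values.

\section{Critical Clusters and Their Exploration}

\subsection{Two Results from the Literature}\label{sec quoted}

\begin{quoted}[Guo, Li and Zeng {\cite[Theorem 1.1]{GLZ}}]\label{GLZ thm}
There are constants $0<\kappa\le a<1$ and $L_0<\infty$ such that for all $1\le r\le R$
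\begin{equation}\label{arms}
 \frac{\pi(R)}{\pi(r)}\ge c\Big(\frac rR\Big)^{a},\qquad
 c\,\frac{\pi(R)}{\pi(r)}\le W(r,R)\le C\,\frac{\pi(R)}{\pi(r)},\qquad
 W(r,R)\le C\Big(\frac rR\Big)^{\kappa},
\end{equation}
and such that for all $x$ with $|x|=n\ge1$
\begin{equation}\label{two point}
 \P_{B(L_0n)}(0\con x)\ge c\,\pi(n)^2 .
\end{equation}
\end{quoted}

The second result says that an open path can be selected in such a way that other sets attach to it almost as easily as they would in a fresh configuration.

\begin{quoted}[Feng {\cite[Section 2]{Feng}}, in the form of {\cite[Lemma 2.1]{GLZ}}]\label{Feng thm}
Let $G$ be a finite graph whose edges are open independently with arbitrary probabilities in $[0,1]$. Let $A$ be a set of vertices and $o\notin A$ a vertex. Using additional randomness, one can choose a set $\Gamma$ that is empty if $o\ncon A$, and that otherwise is the vertex set of an open (not necessarily self-avoiding) path from $o$ to $A$, with the following property. For every $\gamma\ne\varnothing$ with $\P_G(\Gamma=\gamma)>0$ and every set $Y$ of vertices,
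\begin{equation}\label{Feng 1}
 \P_G(o\ncon Y\mid\Gamma=\gamma)\le\P_G(\gamma\ncon Y)^{1/3}.
\end{equation}
\end{quoted}

On the right-hand side, $\gamma$ is a fixed set and the percolation is unconditioned. In the cited sources the path is chosen in an auxiliary graph of maximum degree three, and our $\Gamma$ is its projection to $G$. Since $1-(1-p)^{1/3}\ge p/3$, inequality \eqref{Feng 1} implies
\begin{equation}\label{Feng 2}
 \P_G(o\con Y\mid\Gamma=\gamma)\ge\tfrac13\,\P_G(\gamma\con Y).
\end{equation}

\subsection{Gluing Connections}

The inequality $a<1$ in Theorem~\ref{GLZ thm} means that critical clusters are large enough to hit curves.

\begin{lemma}\label{two paths}
There are an integer $L\ge4$ and a constant $c_1\in(0,1]$ such that for all $z$, all $s\ge1$ and all connected sets $A_1,A_2\subset B(z,2s)$ of diameter at least $s$,
\[ \P_{B(z,Ls)}(A_1\con A_2)\ge c_1 . \]
\end{lemma}
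\begin{proof} See Part~\ref{part proofs}, Section~\ref{sec two paths}. \end{proof}

\begin{lemma}\label{many scales}
There is a $b>0$ with the following property. If $1\le r\le R$, and if each of two connected sets $A_1,A_2$ meets both $B(z,r)$ and $B(z,R)^c$, then $\P(A_1\ncon A_2)\le C(r/R)^b$.
\end{lemma}
\begin{proof} See Part~\ref{part proofs}, Section~\ref{sec many scales}. \end{proof}

We fix $L$ for the rest of the paper and set $c_2:=c_1/3$. We will repeatedly use that a connected set which meets both $B(z,s)$ and $B(z,2s-1)^c$ contains a path in $B(z,2s)$ of diameter at least $s$.

\begin{lemma}[Extension]\label{extension}
Let $D$ be finite, let $B(z,Ls)\subset D$, and let $v,v'\in D\setminus B(z,2s)$. Write $B:=B(z,s)$.

\noindent(i) If $Y\subset D$ contains a connected subset of $B(z,2s)$ of diameter at least $s$, then
\[ \P_D(v\con Y)\ge c_2\,\P_D(v\con B). \]
(ii) We have
\[ \P_D(v\con v',\ v\con B)\ge c_2^2\,\P_D(v\con B)\,\P_D(v'\con B). \]
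\end{lemma}
\begin{proof}
Apply Theorem~\ref{Feng thm} in $D$ with $o=v$ and $A=B$. Every nonempty value $\gamma$ of $\Gamma$ contains a path in $B(z,2s)$ of diameter at least $s$. Thus $\P_D(\gamma\con Y)\ge c_1$ by Lemma~\ref{two paths}, and \eqref{Feng 2} gives (i). By (i), applied to $v'$ and $\gamma$, we have $\P_D(\gamma\con v')\ge c_2\P_D(v'\con B)$. Now \eqref{Feng 2} with $Y=\{v'\}$ gives (ii), because $c_2\le\frac13$.
\end{proof}

\subsection{Explorations}

\begin{definition}\label{expl def}
Let $D_0\subset\Z^3$ be finite. An \underline{exploration of $D_0$} is a rule for revealing open clusters $K_1,K_2,\dots$ of the percolation in $D_0$, as follows. Put $D_i:=D_0\setminus(K_1\cup\dots\cup K_i)$. Depending on $K_1,\dots,K_{i-1}$, the rule either stops or chooses a \underline{seed} $v_i\in\partial D_{i-1}$, and then $K_i$ is the cluster of $v_i$.

For a set $A$ we denote by $\tau(A)$ the first $i$ with $K_i\cap A\ne\varnothing$, or $\infty$ if there is none. A \underline{weight sequence} is a sequence $w_1\ge w_2\ge\dots\ge0$ in which $w_i$ is a function of $K_1,\dots,K_{i-1}$.
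\end{definition}

Sums over $i$ will always run over the steps that are actually performed. Given $K_1,\dots,K_{i-1}$, the edges inside $D_{i-1}$ are still independent and critical. Therefore
\begin{equation}\label{hazard}
 \P(K_i\cap A\ne\varnothing\mid K_1,\dots,K_{i-1})=\P_{D_{i-1}}(v_i\con A),
\end{equation}
and the remaining steps form an exploration of $D_{i-1}$. Because seeds are chosen in $\partial D_{i-1}$, we also have:
\begin{equation}\label{connected}
 \text{every vertex of $D_i^c$ is joined to $D_0^c$ by a path in $D_i^c$.}
\end{equation}

The following proposition is the core of this paper. Its constants do not depend on the rule.

\begin{proposition}[Overshoot]\label{overshoot}
There are an integer $M\ge8L$ and a constant $c_0>0$ such that the following holds for all $z$ and $s\ge1$. For every exploration with $B(z,Ms)\subset D_0$, the time $\tau:=\tau(B(z,Ls))$ satisfies
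\begin{equation}\label{overshoot eq}
 \P\big(\tau<\infty,\ K_\tau\cap B(z,s)\ne\varnothing\big)\ge c_0\,\P(\tau<\infty).
\end{equation}
\end{proposition}
\begin{proof} See Part~\ref{part technical}. \end{proof}

Since an exploration is allowed to stop, \eqref{overshoot eq} automatically improves to a weighted inequality.

\begin{lemma}\label{weights}
Suppose that, for a given $s$, \eqref{overshoot eq} holds for all explorations with $B(z,Ms)\subset D_0$. Then for each of them and for every weight sequence,
\[
 c_0\,\E[w_\tau;\,\tau<\infty]\le\E\sum_{i\le\tau}w_i\,\P_{D_{i-1}}\big(v_i\con B(z,s)\big).
\]
\end{lemma}
\begin{proof}
For $u>0$, apply \eqref{overshoot eq} to the exploration that is stopped before the first step $i$ with $w_i\le u$. This gives
\[
 c_0\,\P(\tau<\infty,\ w_\tau>u)\le\P\big(\tau<\infty,\ w_\tau>u,\ K_\tau\cap B(z,s)\ne\varnothing\big).
\]
Integrate over $u$ and use \eqref{hazard}, noting that a cluster $K_i$ with $i\le\tau$ can meet $B(z,s)$ only if $i=\tau$.
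\end{proof}

\section{Existence of Geodesics}

\subsection{A Finite-Volume Criterion}

For $x,y\in B(N)$ let $T_N(x,y)$ be the minimal passage time of a path from $x$ to $y$ in $B(N)$, and define the event
\begin{equation}\label{M def}
 \cM_N:=\big\{T_N(x,y)\le T(x,S(N))+T(y,S(N))\big\}.
\end{equation}
It depends only on the weights of the edges in $B(N)$. As $N$ grows, the left-hand side of the inequality decreases and the right-hand side increases, so $\cM_N\subset\cM_{N+1}$.

\begin{lemma}\label{criterion}
On $\cM_N$ there is a geodesic from $x$ to $y$ that lies in $B(N)$.
\end{lemma}
\begin{proof}
Consider a path from $x$ to $y$ that leaves $B(N)$. Its parts before the first and after the last visit to $S(N)$ together cost at least $T(x,S(N))+T(y,S(N))\ge T_N(x,y)$. Hence $T(x,y)=T_N(x,y)$, and this is a minimum over finitely many self-avoiding paths.
\end{proof}

\subsection{Critical Weights, Existence Theorem}

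By \emph{critical weights} we mean weights of the form
\begin{equation}\label{crit weights}
 t_e=\xi_e\One_{e\text{ is closed}},
\end{equation}
where the $\xi_e\in(0,\infty)$ are arbitrary deterministic numbers and the percolation is critical. For such weights, each scale offers a fixed chance for $\cM_N$ to occur.

\begin{proposition}\label{meeting}
There are an integer $\Lambda\ge2$ and a constant $c_3\in(0,1)$ such that for all critical weights, all $r\ge1$ and all $x,y\in B(r)$,
\[
 \P\big(\cM_{\Lambda r}\,\big|\,\text{the states of the edges in }B(r)\big)\ge c_3 .
\]
\end{proposition}
\begin{proof} See Part~\ref{part proofs}, Section~\ref{sec proof meeting}. \end{proof}

\begin{theorem}\label{crit thm}
There are absolute constants $C,\alpha>0$ such that for all critical weights, all $N\ge n\ge1$ and all $x,y\in B(n)$,
\[
 \P\big(\text{some geodesic from $x$ to $y$ lies in }B(N)\big)\ge1-C\Big(\frac nN\Big)^{\alpha}.
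\]
\end{theorem}
\begin{proof}
For $r\ge n$, the event $\cM_r$ is determined by the edges in $B(r)$ and is contained in $\cM_{\Lambda r}$. Proposition~\ref{meeting} therefore gives $\P(\cM_{\Lambda r}^c)\le(1-c_3)\P(\cM_r^c)$. Thus $\P(\cM_N^c)\le(1-c_3)^k$ whenever $\Lambda^kn\le N$, and the claim follows from Lemma~\ref{criterion}.
\end{proof}

\begin{theorem}[Existence Theorem]\label{main thm}
Let the edges of $\Z^3$ carry independent weights with an arbitrary common distribution $F$ on $[0,\infty)$. Then almost surely every two vertices are joined by a geodesic.
\end{theorem}
\begin{proof}
It suffices to consider a fixed pair $x,y$. The last two cases below are known, and we include the short arguments to make clear that no moment condition is needed.

\smallskip\noindent\textit{Case 1: $F(0)=p_c$.} The weights can be realized in the form \eqref{crit weights}, where the $\xi_e$ are independent of each other and of the percolation, with the law of $t_e$ given $t_e>0$. Condition on $(\xi_e)$ and let $N\to\infty$ in Theorem~\ref{crit thm}.

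\smallskip\noindent\textit{Case 2: $F(0)<p_c$.} Choose $\delta>0$ with $F(\delta)<p_c$. Almost surely every infinite self-avoiding path contains infinitely many edges of weight greater than $\delta$. By K\"onig's lemma $T(x,S(N))\to\infty$, so $\cM_N$ holds for large $N$.

\smallskip\noindent\textit{Case 3: $F(0)>p_c$.} Call the edges of weight zero open. By the theorem of Grimmett and Marstrand \cite{GM}, a boundary vertex of a half-space lies in an infinite open cluster of that half-space with some probability $\theta>0$. For $n>|x|$, select a cheapest path from $x$ to $S(n)$ using only the weights of the edges that meet $B(n-1)$, and let $u_n\in S(n)$ be its end point. This vertex lies on the boundary of a half-space disjoint from $B(n-1)$. Given those weights, $u_n$ thus belongs to an infinite open cluster with probability at least $\theta$. By L\'evy's zero-one law, almost surely some $u_n$ does.

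The same holds for $y$. Since the infinite open cluster is unique \cite{AKN}, the two vertices obtained in this way are joined at no cost, and again $\cM_N$ holds for large $N$.
\end{proof}

\section{Conclusions}

We have shown that geodesics exist in first-passage percolation on $\Z^3$ without any assumption on the weight distribution. In the critical case we reduced the problem to a statement about adaptive explorations of critical clusters in which the weights no longer appear. This is why Theorem~\ref{crit thm} is uniform in the positive weights, and why no information on percolation slightly above $p_c$ was needed.

\paragraph{Future Work, Open Problems.}
Our result does not cover the dimensions $d\ge4$. The dimension enters the proof only through Theorem~\ref{GLZ thm}, which we use to prove Lemma~\ref{two paths} and to bound $W(r,R)$. In high dimensions critical clusters are too thin to hit curves, so Lemma~\ref{two paths} fails. Since the minimal spanning forest is disconnected there \cite{MSF}, it is not clear that the analogue of Theorem~\ref{main thm} should be expected. It would also be interesting to determine the best exponent $\alpha$ in Theorem~\ref{crit thm}.

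\part{Proofs}\label{part proofs}

\section{Connections Between Fixed Sets}

\subsection{Proof of Lemma \ref{two paths}}\label{sec two paths}

We use a second moment argument with marked points on both sets. For a point and a path this is done in \cite[Section 2]{GLZ}.

\begin{proof}
Fix an integer $L\ge\max\{4,2+4L_0\}$. By \eqref{two point} and \eqref{arms},
\begin{equation}\label{pair lower}
 \P_{B(z,Ls)}(u\con w)\ge c\,\pi(4s)^2\ge c\,\pi(s)^2\qquad\text{for all }u,w\in B(z,2s).
\end{equation}
This proves the lemma for $s<20$, so let $s\ge20$ and $m:=\lfloor s/20\rfloor$.

Choose $u\in A_1$ and $w\in A_2$ with $|u-w|\ge s/2$. Then the boxes $B(u,4m)$ and $B(w,4m)$ are disjoint. Since $A_1$ and $A_2$ are connected and have diameter at least $s$, there are $u_0,\dots,u_m\in A_1$ and $w_0,\dots,w_m\in A_2$ with $|u_i-u|=|w_i-w|=i$. Let $X$ be the number of pairs $(i,k)$ such that $u_i\con w_k$ in $B(z,Ls)$. By \eqref{pair lower} we have $\E X\ge cs^2\pi(s)^2$.

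Put $E_i:=\{u_i\con S(u,4m)\}$. We claim that
\begin{equation}\label{two arms}
 \P(E_i\cap E_{i'})\le C\pi(s)^2\Big(\frac{s}{1+|i-i'|}\Big)^{a}.
\end{equation}
Let $h:=|u_i-u_{i'}|\in[|i-i'|,2m]$. If $h\le2$, this follows from $\P(E_i)\le\pi(3m)\le C\pi(s)$ and $s^a\pi(s)\ge c$. Otherwise let $t:=\lfloor h/3\rfloor$. On $E_i\cap E_{i'}$ both $u_i$ and $u_{i'}$ are connected to distance $t$, and if $2h\le3m$ then also $B(u_i,2h)\con S(u_i,3m)$. These three events depend on disjoint sets of edges. Whether or not $2h\le3m$, \eqref{arms} therefore gives
\[
 \P(E_i\cap E_{i'})\le C\pi(t)^2\,\frac{\pi(3m)}{\pi(2h)}\le C\pi(t)\pi(s)\le C\pi(s)^2(s/t)^a,
\]
which proves \eqref{two arms}.

The same bound holds for the events $E_k':=\{w_k\con S(w,4m)\}$, which are independent of the $E_i$. Since $u_i\con w_k$ implies $E_i\cap E_k'$, and since $a<1$,
\[
 \E X^2\le\sum_{i,i'}\P(E_i\cap E_{i'})\sum_{k,k'}\P(E_k'\cap E_{k'}')\le C\big(s^2\pi(s)^2\big)^2 .
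\]
Hence $\P(X>0)\ge(\E X)^2/\E X^2\ge c$.
\end{proof}

\subsection{Proof of Lemma \ref{many scales}}\label{sec many scales}

\begin{proof}
By \eqref{arms} we can fix an integer $\lambda\ge2$ such that
\begin{equation}\label{lambda def}
 W(t,\lambda t)\le c_1/2\qquad\text{for all }t\ge1 .
\end{equation}
Let $t\ge r$ and $2\lambda t\le R$. Each of $A_1,A_2$ contains a path that joins $S(z,\lambda t)$ to $S(z,2\lambda t)$ and stays between these two spheres. By Lemma~\ref{two paths} and \eqref{lambda def}, with probability at least $c_1/2$ these two paths are connected in $B(z,L\lambda t)$ while $B(z,t)\ncon S(z,\lambda t)$. In that case the connection lies in the annulus $B(z,L\lambda t)\setminus B(z,t)$.

For $t=r(L\lambda)^k$, $k\ge0$, these annuli are disjoint. We thus have at least $\log(R/r)/\log(L\lambda)-1$ independent trials, each of which connects $A_1$ to $A_2$ with probability at least $c_1/2$.
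\end{proof}

\section{Making Two Balls Meet}\label{sec meeting}

In this section we assume Proposition~\ref{overshoot}. We abbreviate
\[ m:=M+2,\qquad \rho_s:=(m-L)s, \]
and we note that $s<\rho_s\le Ms$.

\subsection{Leaving a Box}

Proposition~\ref{overshoot} concerns explorations that enter a box. We first convert it into a statement about explorations that leave one.

\begin{lemma}\label{leaving}
Let $U=B(N)$ with $N\ge3Ms$, and let $H\subset B(s)$. Let $z^*=(ks,0,0)$ for an integer $k\in[m,mM]$, and assume that $B(z^*,Ls)\subset U$. Consider an exploration of $U\setminus H$ for which $\tau:=\tau(B(\rho_s-1)^c)$ is always finite, and for which $v_i\in B(\rho_s)$ for all $i\le\tau$. Then every weight sequence satisfies
\[
 \E\sum_{i\le\tau}w_i\,\P_{D_{i-1}}\big(v_i\con B(z^*,s)\big)\ge c\,\E w_\tau .
\]
\end{lemma}
\begin{proof}
We stop the exploration after step $\tau$. Let $Z:=s\Z^3\cap S(ms)$, so that $|Z|\le C$. For $z\in Z$ we have $B(z,Ms)\subset U\setminus H$ and $B(z,Ls)\subset B(\rho_s-1)^c$, and the boxes $B(z,Ls)$ cover $S(\rho_s)$. Since $K_\tau$ meets $S(\rho_s)$, we have $\tau(B(z,Ls))=\tau$ for at least one $z\in Z$. Lemma~\ref{weights} thus gives
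\begin{equation}\label{net sum}
 c_0\,\E w_\tau\le\sum_{z\in Z}\E\sum_{i\le\tau}w_i\,\P_{D_{i-1}}\big(v_i\con B(z,s)\big).
\end{equation}
Any $z\in Z$ is joined to $z^*$ by a sequence $z=z_0,\dots,z_l=z^*$ with $l\le C$ and $|z_{h+1}-z_h|\le s$, which runs first in $Z$ and then along the first axis. For $i\le\tau$ we have $B(z_h,Ls)\subset D_{i-1}$ and $v_i\notin B(z_h,2s)$ for all $h$. Applying Lemma~\ref{extension}~(i) with $Y=B(z_{h+1},s)$ for $h=0,\dots,l-1$, we obtain
\[
 \P_{D_{i-1}}\big(v_i\con B(z,s)\big)\le C\,\P_{D_{i-1}}\big(v_i\con B(z^*,s)\big).
\]
Inserting this into \eqref{net sum} proves the lemma.
\end{proof}

\subsection{Metric Balls as Explorations}\label{sec dijkstra}

Fix critical weights, a box $U=B(N)$ and a vertex $x\in U$. The function $T_N(x,\cdot\,)$ is constant on the open clusters of $U$, and Dijkstra's algorithm lists these clusters in non-decreasing order of its values. The list starts with the cluster of $x$. If $V\ne U$ is the union of the clusters listed so far, one chooses an edge $uv$ with $u\in V$ and $v\in U\setminus V$ that minimizes $T_N(x,u)+\xi_{uv}$, breaking ties by a fixed rule. Then $T_N(x,v)$ equals this minimum, and the cluster of $v$ is listed next. The choice of $v$ depends only on the clusters listed before.

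Now let $N\ge3Ms$, and suppose that we have revealed some clusters of $U$, including that of $x$, whose union $H$ lies in $B(s)$ and outside of which the edges are still independent and critical. The remaining clusters, in the order of the list, form an exploration of $U\setminus H$. We call it the \emph{exploration from $x$}.

This exploration satisfies the assumptions of Lemma~\ref{leaving}. Indeed, $\tau$ is finite because the list exhausts $U$. For $i\le\tau$, all clusters listed before $K_i$ lie in $B(\rho_s-1)$, so $v_i\in B(\rho_s)$. In particular none of these earlier clusters meets $S(N)$, and therefore
\begin{equation}\label{in ball}
 T_N(x,w)\le T(x,S(N))\qquad\text{for all }w\in K_1\cup\dots\cup K_\tau .
\end{equation}

\subsection{Proof of Proposition \ref{meeting}}\label{sec proof meeting}

The exploration from $x$ has a good chance to leave its box with a large cluster. We then show that, given that this cluster is large, the exploration from $y$ has a good chance to find it.

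\begin{proof}
With $\lambda$ as in \eqref{lambda def}, we set
\[
 s:=\lambda r,\qquad s':=Ms,\qquad N:=3Ms',\qquad z^*:=(ms',0,0),\qquad B^*:=B(z^*,s'),
\]
so that $N=\Lambda r$ with $\Lambda:=3M^2\lambda$. Let $U:=B(N)$, and note that $B(z^*,Ls')\subset U$.

Let $H$ be the union of the clusters of $U$ that meet $B(r)$. The event $\{B(r)\ncon S(s)\}$ is independent of the edges in $B(r)$, has probability at least $\frac12$, and implies $H\subset B(s)$. We condition on the states of all edges of $U$ that meet $H$, and we assume that $H\subset B(s)$. It suffices to show that $\cM_N$ now has probability at least $c$.

\smallskip\noindent\textit{Step 1: The exploration from $x$.}
Denote its clusters by $K_i^x$, its seeds by $v_i^x$, and the first time at which it meets $B(\rho_s-1)^c$ by $\tau^x$. Lemma~\ref{leaving} with $k=mM$ and $w_i\equiv1$, together with \eqref{hazard}, shows that
\begin{equation}\label{x large}
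 \sum_i\P\big(i\le\tau^x,\ K_i^x\cap B^*\ne\varnothing\big)\ge c .
\end{equation}
The events in this sum are disjoint, since each of them implies $i=\tau^x$.

\smallskip\noindent\textit{Step 2: The exploration from $y$.}
Fix $i$, and condition in addition on values of $K_1^x,\dots,K_{i-1}^x$ for which $i\le\tau^x$. Put
\[
 v:=v_i^x,\qquad H':=H\cup K_1^x\cup\dots\cup K_{i-1}^x,\qquad \cA:=\{K_i^x\cap B^*\ne\varnothing\}.
\]
Then $v\in B(s')$ and $H'\subset B(s')$, and $\cA$ is the event that $v\con B^*$ in $U\setminus H'$. We claim that, under the conditional law,
\begin{equation}\label{catch}
 \P(\cA\cap\cM_N)\ge c\,\P(\cA).
\end{equation}

To prove this, run the exploration of $U\setminus H'$ from $y$. We denote its data by $K_j,v_j,D_j$, and we let $\tau$ be the first time at which it meets $B(\rho_{s'}-1)^c$. Let
\[ \cJ:=\{v\in K_1\cup\dots\cup K_\tau\}. \]
By \eqref{in ball}, applied to both explorations, on $\cJ$ we have $T_N(x,v)\le T(x,S(N))$ and $T_N(y,v)\le T(y,S(N))$. Thus $\cJ\subset\cM_N$.

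Define a weight sequence by $w_j:=\P_{D_{j-1}}(v\con B^*)$, which is zero if $v\notin D_{j-1}$. The event $\cA\setminus\cJ$ says that $v\in D_\tau$ and that $v\con B^*$ in $D_\tau$. Therefore
\[ \P(\cA\setminus\cJ)=\E w_{\tau+1}\le\E w_\tau . \]
For $j\le\tau$ we have $B(z^*,Ls')\subset D_{j-1}$ and $v,v_j\notin B(z^*,2s')$. Lemma~\ref{leaving} (with $s'$ in place of $s$, and $k=m$) and Lemma~\ref{extension}~(ii) thus give
\begin{align*}
 \E w_\tau
 &\le C\,\E\sum_{j\le\tau}\P_{D_{j-1}}(v\con B^*)\,\P_{D_{j-1}}(v_j\con B^*)\\
 &\le C\,\E\sum_{j\le\tau}\P_{D_{j-1}}(v\con v_j,\ v\con B^*)\\
 &= C\sum_j\P\big(j\le\tau,\ v\in K_j,\ K_j\cap B^*\ne\varnothing\big)
 \ =\ C\,\P(\cA\cap\cJ).
\end{align*}
Hence $\P(\cA)\le(1+C)\P(\cA\cap\cJ)$, which proves \eqref{catch}.

\smallskip
Finally we average \eqref{catch} over $K_1^x,\dots,K_{i-1}^x$ and sum over $i$. By \eqref{x large} and the disjointness noted there, $\P(\cM_N)\ge c$.
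\end{proof}

\part{Proof of the Overshoot Estimate}\label{part technical}

\section{Proof of Proposition \ref{overshoot}}

We argue by induction on $s$. Section~\ref{sec one step} contains an estimate for a single step of an exploration. In Section~\ref{sec constants} we fix the constants and treat bounded $s$, and in Section~\ref{sec induction} we carry out the induction.

\subsection{A One-Step Estimate}\label{sec one step}

Consider the cluster of a seed $v$ and an independent cluster grown from $B(R)$. The next lemma bounds the expected number of boxes that both of them visit by the probability of a true connection from $v$ to $B(R)$. We lose a factor $n$ for the number of boxes visited by the second cluster, and we gain a factor $\beta$ from requiring that it avoids $\partial D$.

\begin{lemma}\label{one step}
Let $D\supset B(R)$ be finite, $v\in\partial D$ and $s\ge1$. Let $\cZ$ be a set of points $z$ with $|z|\ge2s$ and $B(z,Ls)\subset D$. Let $\beta\in[0,1]$ be such that $\P(\gamma\ncon D^c)\le\beta^3$ for every connected set $\gamma$ that contains $0$ and meets some $B(z,s)$, $z\in\cZ$.

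Let $\cC_D$ be the set of vertices connected to $B(R)$ in $D$, and let $\cV$ be the set of those $z\in\cZ$ for which $\cC_D$ meets $B(z,s)$. Then for every integer $n\ge1$,
\begin{equation}\label{one step eq}
 \sum_{z\in\cZ}\P_D\big(v\con B(z,s)\big)\,\P\big(z\in\cV,\ |\cV|\le n,\ \cC_D\cap\partial D=\varnothing\big)
 \le\frac{12n\beta}{c_2}\,\P_D\big(v\con B(R)\big).
\end{equation}
\end{lemma}
\begin{proof}
We isolate one box by random thinning. Let $\cZ'$ contain each point of $\cZ$ with probability $1/(2n)$, independently of each other and of the percolation. Given $\cZ'$, apply Theorem~\ref{Feng thm} with $o=0$ and $A=\bigcup_{z\in\cZ'}B(z,s)$ to the graph $D$ in which the edges inside $B(R)$ are open with probability one. In this graph the cluster of $0$ is $\cC_D$, and connection probabilities are at least as large as under $\P_D$.

Write $g(z):=\P_D(v\con B(z,s))$, and let
\[ \bar g(\gamma):=\max\{g(z): z\in\cZ,\ \gamma\cap B(z,s)\ne\varnothing\}, \]
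with $\bar g(\varnothing):=0$. A nonempty value $\gamma$ of $\Gamma$ is connected and contains $0$. If it meets $B(z,s)$, then it contains a path in $B(z,2s)$ of diameter at least $s$. Also $v\notin B(z,2s)$, because $v\in\partial D$. Lemma~\ref{extension}~(i) therefore shows that $\P_D(v\con\gamma)\ge c_2\bar g(\gamma)$, and \eqref{Feng 2} with $Y=\{v\}$ gives
\begin{equation}\label{os 1}
 \P_D\big(v\con B(R)\big)\ge\tfrac13c_2\,\E\bar g(\Gamma).
\end{equation}
A path from $\gamma$ to $D^c$ first reaches $\partial D$ inside $D$. Thus \eqref{Feng 1} with $Y=\partial D$ gives
\begin{equation}\label{os 2}
 \E\big[\bar g(\Gamma);\ \cC_D\cap\partial D=\varnothing\big]\le\beta\,\E\bar g(\Gamma).
\end{equation}

If $\cV\cap\cZ'=\{z\}$, then $\Gamma$ is nonempty and meets $B(z,s)$, so that $\bar g(\Gamma)\ge g(z)$. These events are disjoint for different $z$. Given a configuration with $z\in\cV$ and $|\cV|\le n$, the event $\cV\cap\cZ'=\{z\}$ has probability at least
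\[ \frac1{2n}\Big(1-\frac1{2n}\Big)^{n-1}\ge\frac1{4n}. \]
Hence the left-hand side of \eqref{one step eq} is at most $4n$ times that of \eqref{os 2}. Combining this with \eqref{os 1} and \eqref{os 2} completes the proof.
\end{proof}

\subsection{Choice of the Constants}\label{sec constants}

Let $R\ge1$, and let $\eta$ be a path in $B(2LR)$ that joins $S(LR)$ to $S(2LR)$. Apply Theorem~\ref{Feng thm} in $B(L^2R)$, with the edges inside $B(R)$ open with probability one, and with $o=0$, $A=S(LR)$ and $Y=\eta$. By \eqref{Feng 2}, Lemma~\ref{two paths} with $s=LR$, and \eqref{arms},
\begin{equation}\label{c4 def}
 \P\big(B(R)\con\eta\big)\ge c_2W(R,LR)\ge c_4
\end{equation}
for some absolute constant $c_4>0$. We now fix an even integer $M\ge8L$ such that
\begin{equation}\label{M choice}
 W(R,MR/2)\le c_4/2\qquad\text{for all }R\ge1 .
\end{equation}

Three further parameters will be chosen in the following order. First comes a small $\eps\in(0,1/L]$, then an integer $J\ge1$ with
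\begin{equation}\label{J choice}
 2^{-J}(3M/\eps)^3\le c_4/4,
\end{equation}
and finally $c_0$. Constants denoted by $C$ do not depend on any of the three. We put $R_0:=(2M)^J/\eps$.

Let us first consider $s<R_0$. If $B(z,Ls)\subset D$, then the event that $v\con B(z,Ls)$ in $D$ does not depend on the edges inside $B(z,Ls)$. Requiring in addition that all these edges be open, we find that
\[
 \P_D\big(v\con B(z,s)\big)\ge p_c^{\,3(2Ls+1)^3}\,\P_D\big(v\con B(z,Ls)\big).
\]
Summing this over the steps $i\le\tau$ and using \eqref{hazard}, we see that \eqref{overshoot eq} holds for all $s<R_0$, provided that
\begin{equation}\label{base}
 c_0\le p_c^{\,3(2LR_0+1)^3}.
\end{equation}

\subsection{The Induction Step}\label{sec induction}

Let $R\ge R_0$ be an integer, and assume that \eqref{overshoot eq} holds for all $s<R$. We prove it for $s=R$. By translation invariance we may take $z=0$.

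Consider an exploration with $B(MR)\subset D_0$, and stop it after step $\tau:=\tau(B(LR))$. Every step $i$ that is performed then has $B(LR)\subset D_{i-1}$. By \eqref{hazard},
\begin{equation}\label{q def}
 q:=\P\big(\tau<\infty,\ K_\tau\cap B(R)\ne\varnothing\big)=\E\sum_i\P_{D_{i-1}}\big(v_i\con B(R)\big),
\end{equation}
and we must show that $q\ge c_0\P(\tau<\infty)$.

\medskip\noindent\textit{Step 1: Scales.}
Define
\[
 s_0:=\big\lfloor\eps R(2M)^{-J}\big\rfloor\ge1,\qquad s_j:=(2M)^js_0\quad(0\le j\le J).
\]
Then $\eps R/2\le s_J\le\eps R$. In particular $Ls_J\le R$, and $LMs_j\le R$ for $j<J$. Let
\[
 \Sigma:=\{y: 3R\le|y|\le MR/2\},\qquad
 Z_j:=\{z\in s_j\Z^3: B(z,s_j)\cap\Sigma\ne\varnothing\}.
\]
For $z\in Z_j$ we have
\begin{equation}\label{z position}
 |z|\ge2R\qquad\text{and}\qquad B(z,R)\subset B(MR)\subset D_0 .
\end{equation}
Moreover $|Z_j|\le(MR/s_j+3)^3$. Thus $|Z_J|\le(3M/\eps)^3$, and $\sum_j|Z_j|$ is bounded by a constant that depends only on $\eps$ and $J$.

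\medskip\noindent\textit{Step 2: The probe.}
Let $\cC$ be the set of vertices connected to $B(R)$ in a second, independent critical percolation on $\Z^3$, whose law we denote by $\P'$. We call $\cC$ the \emph{probe}. Given a set $D$, we say that $z\in Z_j$ is \emph{marked} if
\[ \cC\cap B(z,s_j)\ne\varnothing\qquad\text{and}\qquad B(z,Ls_j)\not\subset D. \]
Let $N_j(D)$ be the number of marked points of $Z_j$, and define
\[
 X(D):=\sum_{j=0}^J2^{-j}N_j(D),\qquad
 \cS(D):=\big\{\cC\subset B(MR/2),\ X(D)<1\big\}.
\]
The quantity $X(D)$ increases as $D$ shrinks, and $X(D_0)=0$ by \eqref{z position}.

Suppose that $\cC$ contains a point $y\in\Sigma$ within distance $1$ of $D^c$. Then every $z\in Z_0$ with $y\in B(z,s_0)$ is marked, so $X(D)\ge1$. If $B(LR)\subset D$, then all points of $B(MR/2)$ within distance $1$ of $D^c$ belong to $\Sigma$. Consequently, for such $D$,
\begin{equation}\label{on S}
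 \text{on }\cS(D)\colon\qquad \cC=\cC_D,\qquad \cC_D\cap\partial D=\varnothing,\qquad N_j(D)<2^j\ \text{ for all }j,
\end{equation}
where $\cC_D$ is defined as in Lemma~\ref{one step}, using the second configuration.

For $z\in Z_j$ we now put $\tau_{j,z}:=\tau(B(z,Ls_j))$ and
\[
 w_i^{j,z}:=\P'\big(\cS(D_{i-1}),\ \cC\cap B(z,s_j)\ne\varnothing\big).
\]
Here the exploration is held fixed, so that $(w_i^{j,z})_i$ is a weight sequence. Let $I_{j,z}$ be its value at $i=\tau_{j,z}$ if this time is finite, and let $I_{j,z}:=0$ otherwise.

\medskip\noindent\textit{Step 3: The exploration must approach the probe.}
We claim that
\begin{equation}\label{progress}
 \frac{c_4}4\,\P(\tau<\infty)\le\sum_{j<J}2^{-j}\sum_{z\in Z_j}\E I_{j,z}.
\end{equation}
Fix an outcome of the exploration with $\tau<\infty$. By \eqref{connected}, $D_\tau^c$ contains a path $\eta$ that joins $S(2LR)$ to $S(LR)$ and stays between these spheres, hence in $\Sigma$. By \eqref{c4 def} and \eqref{M choice}, with $\P'$-probability at least $c_4/2$ the probe meets $\eta$ and is contained in $B(MR/2)$.

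On this event $X(D_\tau)\ge1$. Let $i\ge1$ be the first time at which $X(D_i)\ge1$. A point $z\in Z_j$ that is marked for $D_i$ has $\tau_{j,z}\le i$, and so $\cS(D_{\tau_{j,z}-1})$ occurs. Therefore, on the same event,
\[
 1\le X(D_i)\le\sum_{j=0}^J2^{-j}\sum_{z\in Z_j\colon\tau_{j,z}<\infty}\One_{\cS(D_{\tau_{j,z}-1})}\One_{\cC\cap B(z,s_j)\ne\varnothing}.
\]
Averaging over the probe, we obtain
\[ \frac{c_4}2\le\sum_{j=0}^J2^{-j}\sum_{z\in Z_j}I_{j,z}. \]
By \eqref{J choice} the term $j=J$ is at most $2^{-J}|Z_J|\le c_4/4$. Taking the expectation over the exploration proves \eqref{progress}.

\medskip
It remains to bound the right-hand side of \eqref{progress} in terms of $q$. For $j<J$ and $z\in Z_j$, let
\[
 \sigma_{j,z}:=\tau\big(B(z,LMs_j)\big)\le\tau_{j,z},\qquad
 \cA_{j,z}:=\big\{\sigma_{j,z}<\infty,\ K_{\sigma_{j,z}}\cap B(z,Ms_j)\ne\varnothing\big\}.
\]
On $\cA_{j,z}$ the exploration comes near $z$ by a long jump, which we can estimate directly. Off $\cA_{j,z}$ we will use the induction hypothesis.

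\medskip\noindent\textit{Step 4: Long jumps.}
On $\cA_{j,z}$, the quantity $I_{j,z}$ is at most the weight at time $\sigma_{j,z}$. By \eqref{hazard},
\[
 \E[I_{j,z};\,\cA_{j,z}]\le\E\sum_{i\le\sigma_{j,z}}w_i^{j,z}\,\P_{D_{i-1}}\big(v_i\con B(z,Ms_j)\big).
\]
For $i\le\sigma_{j,z}$ we have $B(z,LMs_j)\subset D_{i-1}$. By \eqref{z position} and \eqref{on S} we can bound each summand with Lemma~\ref{one step}, taking $D=D_{i-1}$, $v=v_i$, $s=Ms_j$, $\cZ=\{z\}$ and $n=\beta=1$. Together with \eqref{q def} this gives $\E[I_{j,z};\cA_{j,z}]\le12q/c_2$, and so
\begin{equation}\label{far}
 \sum_{j<J}2^{-j}\sum_{z\in Z_j}\E[I_{j,z};\,\cA_{j,z}]\le C_1(\eps,J)\,q
\end{equation}
with a constant that depends only on $\eps$ and $J$.

\medskip\noindent\textit{Step 5: Gradual approach.}
Fix $j<J$ and $z\in Z_j$. If $\sigma_{j,z}=\infty$, then $I_{j,z}=0$. If $\sigma_{j,z}<\infty$ and $\cA_{j,z}$ fails, then $B(z,Ms_j)\subset D_{\sigma_{j,z}}$. Since $s_j<R$, the induction hypothesis and Lemma~\ref{weights} apply to the exploration after time $\sigma_{j,z}$, conditionally on its past. They give
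\[
 c_0\,\E[I_{j,z};\,\cA_{j,z}^c]\le\E\sum_{\sigma_{j,z}<i\le\tau_{j,z}}w_i^{j,z}\,\P_{D_{i-1}}\big(v_i\con B(z,s_j)\big).
\]
The condition $\sigma_{j,z}<i\le\tau_{j,z}$ says that $z$ belongs to the set
\[
 \cZ_{i,j}:=\big\{z\in Z_j: B(z,Ls_j)\subset D_{i-1},\ B(z,LMs_j)\not\subset D_{i-1}\big\}.
\]
Summing over $z$, we therefore have
\begin{equation}\label{near sum}
 c_0\sum_{z\in Z_j}\E[I_{j,z};\,\cA_{j,z}^c]\le\E\sum_i\sum_{z\in\cZ_{i,j}}w_i^{j,z}\,\P_{D_{i-1}}\big(v_i\con B(z,s_j)\big).
\end{equation}
We will estimate the inner sum by Lemma~\ref{one step}, with $D=D_{i-1}$, $v=v_i$, $s=s_j$ and $\cZ=\cZ_{i,j}$. To do so we need values for $n$ and $\beta$.

\smallskip
\textit{The value of $n$.} Let $z\in\cZ_{i,j}$ be such that the probe meets $B(z,s_j)$, and choose $z'\in s_{j+1}\Z^3$ with $|z-z'|\le s_{j+1}/2=Ms_j$. Then
\[
 B(z,s_j)\subset B(z',s_{j+1})\qquad\text{and}\qquad B(z,LMs_j)\subset B(z',Ls_{j+1}).
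\]
Hence $z'$ belongs to $Z_{j+1}$ and is marked for $D_{i-1}$. Each $z'$ arises from at most $(2M+1)^3$ points $z$. By \eqref{on S}, on $\cS(D_{i-1})$ we thus have
\[ |\cV|\le n:=(2M+1)^3\,2^{j+1}. \]
It follows, again by \eqref{on S}, that $w_i^{j,z}$ is at most the second factor of the summand in \eqref{one step eq}.

\smallskip
\textit{The value of $\beta$.} Let $z\in\cZ_{i,j}$, and let $\gamma$ be a connected set that contains $0$ and meets $B(z,s_j)$. By \eqref{z position}, $\gamma$ meets $B(z,R)^c$. By \eqref{connected}, \eqref{z position} and the definition of $\cZ_{i,j}$, the set $D_{i-1}^c$ has a connected subset that meets both $B(z,LMs_j)$ and $B(z,R)^c$. Lemma~\ref{many scales} therefore shows that we can take
\[ \beta:=\min\big\{1,\ C(s_j/R)^{b/3}\big\}. \]

\smallskip
By Lemma~\ref{one step} and \eqref{q def}, the right-hand side of \eqref{near sum} is at most $C2^j(s_j/R)^{b/3}q$. The scales $s_j$ grow geometrically and are at most $\eps R$, so
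\begin{equation}\label{near}
 \sum_{j<J}2^{-j}\sum_{z\in Z_j}\E[I_{j,z};\,\cA_{j,z}^c]\le\frac{C_2\,\eps^{b/3}}{c_0}\,q,
\end{equation}
where $C_2$ does not depend on $\eps$, $J$, $c_0$ or $R$.

\medskip\noindent\textit{Step 6: Closing the induction.}
Combining \eqref{progress}, \eqref{far} and \eqref{near}, we have shown that
\[
 \frac{c_4}4\,\P(\tau<\infty)\le\Big(C_1(\eps,J)+\frac{C_2\,\eps^{b/3}}{c_0}\Big)q .
\]
We choose $\eps$ so small that $C_2\eps^{b/3}\le c_4/8$. Then we choose $J$ according to \eqref{J choice}, and finally $c_0$ so small that \eqref{base} holds and $c_0C_1(\eps,J)\le c_4/8$. None of these choices depends on $R$ or on the exploration. The bracket is now at most $c_4/(4c_0)$, and so $q\ge c_0\P(\tau<\infty)$. This completes the induction and the proof of Proposition~\ref{overshoot}.\hfill$\square$

\end{document}
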